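\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\evensidemargin \oddsidemargin

\renewcommand{\proofname}{\bf Proof}
\newtheorem*{rem*}{Remark}
\newtheorem*{cor*}{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\I{\mathbf{1}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\begin{document}

\title[A limit theorem for the inelastic Lorentz model]
{A functional limit theorem for the inelastic\\ Lorentz model on the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle is accelerated by a constant field and reflects inelastically from immobile balls of radius $r$, whose centers form a Poisson process in $\R^3$. A functional limit theorem for its position is known for a Markov simplification of this model. We prove such a theorem for the mechanical model itself, as $r\to0$ with the mean free path fixed. The time range is optimal: the collision rule defines the motion up to time $T$ with probability tending to one if and only if $rT\to0$. The obstruction is an inelastic collapse between two overlapping obstacles. We show that the time of the collapse, multiplied by $r$, is asymptotically exponential and independent of the limiting Wiener process, and that this process is nondegenerate.

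{\it Key words and phrases:} Lorentz model, Boltzmann--Grad limit, inelastic collapse, functional central limit theorem.

{\it 2020 Mathematics Subject Classification:} {\bf 60K37}, 60F17, 82C40.
\end{abstract}

\maketitle

\section{The inelastic Lorentz model and the problem}

\subsection{The motivation}
Place balls of radius $r$, called obstacles, at the points of a Poisson process in $\R^3$ with intensity $(\pi\lambda r^2)^{-1}$. The obstacles are immobile and may overlap. A point particle moves among them with constant acceleration $a\ne0$, and a collision changes its velocity $v$ to
\begin{equation}\label{rule}
v-(1+\alpha)(v,\nu)\nu .
\end{equation}
Here $\nu$ is the unit vector pointing from the particle to the center of the obstacle, $0<\alpha<1$ is the restitution coefficient, and $\lambda$ is the mean free path. A spherical particle is treated in the same way, with $r$ the sum of the two radii. For the physical background, see \cite{WE} and \cite{MP}.

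The long-time behavior of the position has been studied for a Markov simplification, in which the particle forgets each obstacle right after hitting it. The elastic case is due to Ravishankar and Triolo \cite{RT}. For $0<\alpha<1$, Vysotsky proved a limit theorem \cite{V0} and then a functional central limit theorem (FCLT) \cite{V}, which is our starting point. In \cite{V} the simplification is supported by an analysis of the first collision and by heuristic arguments.

Rigorous results on the mechanical model concern the Boltzmann--Grad limit, where $r\to0$ and $\lambda$ is fixed. For elastic collisions and bounded times they go back to Gallavotti \cite{G}, Spohn \cite{S}, and Boldrighini, Bunimovich and Sinai \cite{BBS}. For elastic collisions and no field, Lutsko and T\'oth \cite{LT} proved an FCLT for times $T=o(r^{-2}|\log r|^{-2})$, and Matthies and Winter \cite{MW} reached $T=o(r^{-2}|\log r|^{-1})$. For inelastic collisions, the only result we know is the derivation of the linear Boltzmann equation by Dolmaire and Nota \cite{DN}, with no field and on bounded time intervals.

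\subsection{The models}\label{models}
The particle starts at the origin with a nonrandom velocity $v_0$, and the obstacles covering the origin are removed. Choose the basis so that $a=|a|e$, where $e=(0,0,1)^\top$. We call $e$ vertical, write coordinates as superscripts, and denote by $v^\perp$ the horizontal part of $v$.

{\it The mechanical model.} The rule \eqref{rule} defines the motion as long as the collisions are transversal, involve one obstacle at a time, and do not accumulate. Let $\zeta_r\in(0,\infty]$ be the first moment when one of these conditions fails. An accumulation of collisions is called a {\it collapse}.

Sometimes the motion has an obvious continuation past a collapse. If the velocity has a limit there, and the parabola issued from the limiting state stays off the obstacles for a while, we let the particle follow this parabola and then apply \eqref{rule} again. If neither rule applies, or if collapses accumulate, we stop the particle forever. Denote the resulting trajectory by $X_r(t)$, $t\ge0$.

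{\it The Markov model.} Here the lengths of the free paths are independent and exponential with mean $\lambda$. At each collision $\nu$ is drawn afresh from the density
\begin{equation}\label{cos}
\pi^{-1}(\nu,v/|v|)_+,\qquad \nu\in S^2 .
\end{equation}
The reflected velocity is then uniform on the sphere $\Sigma(v)$ with center $\frac{1-\alpha}2v$ and radius $\frac{1+\alpha}2|v|$, see \cite[Section 2.2]{V}. The velocities just before the collisions form a Markov chain, whose transition operator we denote by $P$. We shall use the following results.

\begin{theoA}[Vysotsky \cite{V}]
In the Markov model, the time of the $n$th collision divided by $n$ tends a.s. to a constant $c_4>0$. There are constants $c_1>0$ and $c_2,c_3\ge0$ such that the position $X(t)$ satisfies
$$\Bigl(\frac{X(sT)-c_1asT}{\sqrt T}\Bigr)_{s\in[0,1]}\stackrel{d}{\longrightarrow}Y:=(c_2W_1,c_2W_2,c_3W_3)^\top,\qquad T\to\infty,$$
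in $\mathcal C([0,1],\R^3)$, where $W_i$ are independent Wiener processes. The chain has an invariant law $\pi_V$, which has a density. For every $b>0$ there are $C$ and $\vartheta<1$ such that
\begin{equation}\label{erg}
\Bigl|P^nf(v)-\int f\,d\pi_V\Bigr|\le C\vartheta^ne^{b|v|/\alpha}\quad\text{whenever }|f|\le e^{b|\cdot|}.
\end{equation}
\end{theoA}

Inequality \eqref{erg} restates the uniform ergodicity of \cite[Section 5.2]{V}, whose rate is geometric by \cite[Theorem 16.0.1]{MT}.

\subsection{The problem and the results}
We ask for which $r$ and $T$ the FCLT of Theorem A holds in the mechanical model.

\begin{theo}\label{Main}
Fix $0<\alpha<1$, $a\ne0$, $\lambda>0$ and $v_0\in\R^3$. Then $c_2>0$ and $c_3>0$. Further, there is a constant $\kappa\in(0,\infty)$, depending only on $\alpha$, with the following property. If $r\to0$ and $T=T(r)\to\infty$ so that $rT$ stays bounded, then
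\begin{equation}\label{conv}
\biggl(\Bigl(\frac{X_r(sT)-c_1asT}{\sqrt T}\Bigr)_{s\in[0,1]},\ \frac{\kappa r}{\lambda c_4}\,\zeta_r\biggr)\stackrel{d}{\longrightarrow}(Y,\mathcal E)
\end{equation}
in $\mathcal C([0,1],\R^3)\times[0,\infty]$, where $\mathcal E$ is a standard exponential variable independent of $Y$.
\end{theo}

\begin{cor*}
Let $r\to0$, $T\to\infty$ and $rT\to\theta\in[0,\infty]$. Then
$$\P\{\zeta_r>T\}\to e^{-\kappa\theta/(\lambda c_4)}.$$
If $\theta<\infty$, the normalized trajectory converges to $Y$ conditionally on $\zeta_r>T$. In particular, the FCLT holds for the motion defined by \eqref{rule} alone if and only if $\theta=0$.
\end{cor*}

\begin{rem*}
The constant $\kappa$ is the volume \eqref{kappa} of a set of configurations of two obstacles without a field. We have no closed formula for it.
\end{rem*}

\begin{rem*}
Theorem A is false in the mechanical model with $r$ fixed, however the motion is continued, since with positive probability the obstacles enclose the origin. Theorem~\ref{Main} shows that $\P\{\zeta_r<\infty\}\to1$ as $r\to0$. We do not prove that this probability equals one. Nor do we determine how far beyond times of order $1/r$ the FCLT persists for the continued trajectory $X_r$.
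\end{rem*}

Following Lutsko and T\'oth \cite{LT}, we reveal the obstacles as the particle meets them, and we compare the particle with an auxiliary one that has a short memory. Two new difficulties appear. First, parabolic flights have caustics, so their hitting probabilities are worse than those of straight lines. Second, the number of collisions with a pair of obstacles may be infinite, and we must show that almost every collapse survives a small perturbation. We derive this from an exact monotonicity property of the collision map.

Collapse in a flat wedge was studied by Constantin, Grossman and Mungan \cite{CGM}. For three moving spheres, Zhou and Kadanoff \cite{ZK} found a stability condition and observed that the motion goes on after a collapse. Dolmaire and Vel\'azquez constructed stable collapses of three spheres \cite{DV1}. In \cite{DV2} they conjectured, for a reduced map, that almost every infinite orbit is of the Zhou--Kadanoff type, and proved this in a low energy limit. Lemma~\ref{generic} below is the analogous statement for two fixed spheres, with no reduction.

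\section{The deduction of an auxiliary model}\label{Aux}
By a change of units we assume from now on that $\lambda=1$ and $a=e$. The closed ball with center $x$ and radius $s$ is denoted by $\B(x,s)$.

\subsection{Exploration of the medium}
Start with no obstacles, and run a Poisson process of rate one in the length of the particle's path. At each of its points make a {\it proposal}: draw $\nu$ from \eqref{cos}, and propose an obstacle centered at $x+r\nu$, where $x$ is the current position. Accept the proposal if all earlier points of the trajectory are farther than $r$ from this center. Let the particle move among the accepted obstacles by the rules of Subsection~\ref{models}. This is the exploration process of \cite{LT}.

\begin{lem}\label{explore}
The trajectory obtained in this way has the law of $X_r$.
\end{lem}
\begin{proof}
We use induction on the number of obstacles met. Suppose that, given the past, the remaining centers form a Poisson process outside the $r$-neighborhood of the past trajectory. Let $X^*$ be the further motion among the obstacles already met. Up to a null set, the points that $X^*$ adds to this neighborhood are in one-to-one correspondence with the acceptable pairs $(t,\nu)$, through $(t,\nu)\mapsto X^*(t)+r\nu$. The Jacobian of this map is $r^2(\nu,\dot X^*(t))$. Hence the centers among these points correspond to a Poisson process with intensity $\pi^{-1}(\nu,\dot X^*(t))_+\,dt\,d\nu$ on the set of acceptable pairs. The accepted proposals have the same intensity. The earliest point of this process is the next obstacle, and given it, the centers not yet reached remain Poisson.
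\end{proof}

\subsection{The auxiliary model}
Fix $K\ge24$, put $R=K+3$, and let $r$ be small in terms of $K$. The auxiliary particle is driven by the same proposals, but it remembers at most two obstacles. Its trajectory $\widetilde X$ is divided into {\it steps}.

Step $0$ is the free motion until the first proposal. If $v_0$ is directed against the field, a segment is traversed twice. The exploration rejects all proposals during the second passage, and we ignore them too.

Step $n\ge1$ begins with a proposal made at time $t_n$ at the point $x_n$, where the particle arrives with velocity $V_n$. This proposal is accepted without a test, and the particle is reflected. Let $\eta_n$ be the length of the path to the next proposal.

If $\eta_n>Kr$, the step is {\it simple}, and it ends at this proposal. A simple step, like step $0$, consists of a single {\it flight}.

If $\eta_n\le Kr$, the step is {\it double}. Put $\B_n=\B(x_n,Rr)$. The second proposal is tested against two arcs only: the arc of length $\eta_n$, and the last arc in $\B_n$ of the parabola arriving at $x_n$ with velocity $V_n$. The particle then moves among these one or two obstacles, ignoring proposals, until it leaves $\B_n$. The part of the step up to this moment is its {\it core}. If the particle would not leave $\B_n$ within time $\sqrt r$ and path length $\sqrt r$, the step is {\it defective}; we then discard the second obstacle and end the core at the second proposal. The core is followed by a {\it flight}, that is, free motion until the next proposal. Flights ignore all obstacles.

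Let $v_n$ be the initial velocity of the $n$th flight, and let $\Gamma_n$ be the infinite parabola which begins with this flight. Let $L_n$ and $\tau_n$ be the length and the duration of step $n$, and put $x_0=0$, $V_0=v_0$. Denote by $\F_n$ the $\sigma$-field generated by steps $0,\dots,n-1$. We write $\P_n^s$ and $\P_n^d$ for probabilities conditioned on $\F_n$ and on step $n$ being simple or double, respectively. The construction has the following properties.
\begin{itemize}
\item The type of step $n$ is independent of $\F_n$ and of the first reflection. The step is double with probability at most $Kr$.
\item Under $\P_n^s$, the velocity $v_n$ is uniform on $\Sigma(V_n)$.
\item Given $\F_n$, the type and $\Gamma_n$, the length of the flight has a density bounded by one.
\item For $n\ge1$, we have $L_n\le1+\eta_n+\eta_n'$ and $\tau_n\le1+2\sqrt{L_n}$. Here $\eta'_n$ is a standard exponential variable independent of $\F_n$, $\eta_n$ and the core; in a double step it is the length of the flight.
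\end{itemize}

\section{Starting the proof of Theorem \ref{Main}}
Construct $X_r$ as in Lemma~\ref{explore}. Let $\widetilde\zeta$ be the time of the first collapse of the auxiliary particle.

\begin{pred}\label{couple}
There is a constant $C$, independent of $K$, such that for every $\theta>0$ the following holds with probability at least $1-C\theta K^{-1/4}-o(1)$ as $r\to0$: no step $n\le\theta/r$ is defective, and $X_r=\widetilde X$ during these steps.
\end{pred}

\begin{pred}\label{auxlim}
For every fixed $K$, the convergence \eqref{conv} holds with $\widetilde X$ and $\widetilde\zeta$ in place of $X_r$ and $\zeta_r$, where $\kappa$ is given by \eqref{kappa}. Also, $rt_{[\theta/r]}\to c_4\theta$ in probability for every $\theta>0$.
\end{pred}

These propositions imply \eqref{conv}. Indeed, by Proposition~\ref{auxlim}, for large $\theta$ both $T$ and $\widetilde\zeta$ are less than $t_{[\theta/r]}$ with probability close to one. If the event of Proposition~\ref{couple} also occurs, then $X_r=\widetilde X$ on $[0,T]$ and $\zeta_r=\widetilde\zeta$. It remains to let $r\to0$, then $K\to\infty$, and then $\theta\to\infty$.

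Section~\ref{Two} describes the cores of double steps. Proposition~\ref{couple} is proved in Section~\ref{Props}. Proposition~\ref{auxlim} and the positivity of $c_2,c_3$ are proved in Section~\ref{Finish}.

\section{The motion between two obstacles}\label{Two}

\subsection{The statement}
In this section the obstacles have radius one, and the acceleration is a small vector $g$. The particle arrives at the origin with a unit velocity $V$ and is reflected, with velocity $v$, from the obstacle centered at $q_1=\nu$. After a path of length $s$ it receives a proposal $\nu'$, with center $q_2$. The proposal is tested as in a double step, and the motion continues among the one or two obstacles. On the triples $\omega=(\nu,s,\nu')$ consider the measure
$$\mu(d\omega)=\pi^{-2}(\nu,V)_+(\nu',v/|v|)_+\,d\nu\,ds\,d\nu',$$
and define
\begin{equation}\label{kappa}
\kappa:=\mu\{\omega:\text{ for $g=0$ there are infinitely many collisions}\}.
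\end{equation}

\begin{pred}\label{two}
We have $0<\kappa\le4$, and the set in \eqref{kappa} lies in $\{s\le4\}$ up to a null set. For almost every $\omega$ with $s\le K$ the following holds.

{\rm(i)} For $g=0$, the velocity eventually equals a vector $w(\omega)$ which is not parallel to $V$.

{\rm(ii)} For all small $g$, the particle leaves $\B(0,R)$ in a time bounded uniformly in $g$, and a collapse occurs if and only if it occurs for $g=0$. The exit velocity tends to $w(\omega)$ as $g\to0$.
\end{pred}

\begin{rem*}
It is asserted in \cite{DN} that the dynamics without a field is a.s. globally defined. As $\kappa>0$, this cannot be understood as the absence of collapse when obstacles may overlap. We use no results of \cite{DN}.
\end{rem*}

\subsection{Stable collapse}
Let $X(t)$ be the position and put $f_i=(|X-q_i|^2-1)/2$. Between collisions,
\begin{equation}\label{ddf}
\ddot f_i=|\dot X|^2+(X-q_i,g).
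\end{equation}
Put $\gamma=(1+\alpha)(|q_1-q_2|^2/2-1)$. Suppose that the particle hits obstacle $j$ with normal speed $u$, while $f_i=D$ for the other obstacle. Then $(X-q_1,X-q_2)=1+D-|q_1-q_2|^2/2$. Hence $\dot f_j$ changes from $-u$ to $\alpha u$, and
\begin{equation}\label{kick}
\dot f_i\ \text{ decreases by }\ (\gamma-(1+\alpha)D)u .
\end{equation}
We describe the state just after this collision by $A=\dot f_j=\alpha u$, $B=-\dot f_i$ and $D$, and we put $\xi=D/B^2$.

The spheres cross when $\gamma<1+\alpha$. If also $\gamma\ge2\sqrt\alpha$, the map $\phi(x)=\alpha/(\gamma-x)$ has fixed points $0<\rho_-\le\rho_+<1$, with $\rho_-+\rho_+=\gamma$ and $\rho_-\rho_+=\alpha$. We call such a $\gamma$ {\it stable} if $\rho_-<\rho_+^2$. Equivalently,
$$\alpha^{1/3}+\alpha^{2/3}<\gamma<1+\alpha ,$$
which is a nonempty interval. This is the counterpart of the condition in \cite{ZK}.

\begin{lem}\label{stable}
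Let $\gamma$ be stable. There are $\delta,\delta'>0$ with the following property. Suppose that $|g|\le1$ and that just after a collision the speed is at most $2$ and
\begin{equation}\label{region}
B>0,\qquad |A/B-\rho_-|<\delta,\qquad 0<\xi<\delta' .
\end{equation}
Then a collapse occurs within time $O(B)$, at a common point of the spheres. The velocity has a limit there, which is tangent to both spheres and differs from the current velocity by $O(B)$. All constants are locally uniform in $\gamma$.
\end{lem}
\begin{proof}
First suppose only that the speed is at most $3$, that $B>0$, that $A/B$ lies in a compact subset of $(0,\gamma)$, and that $\xi$ is small. By \eqref{ddf} the second derivatives of $f_1,f_2$ are bounded. So $f_i$ vanishes after a time $t=B\xi(1+O(\xi))$, with derivative $-B(1+O(\xi))$. Meanwhile $\dot f_j=A+O(B\xi)>0$, and $f_j$ reaches the value $AB\xi(1+O(\xi))$. By \eqref{kick}, the next state satisfies
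\begin{equation}\label{lin}
\begin{gathered}
\frac{B'}B=\gamma-\frac AB+O(\xi),\qquad \frac{A'}{B'}=\phi\Bigl(\frac AB\Bigr)+O(\xi),\\
\frac{\xi'}\xi=\frac{A/B}{(\gamma-A/B)^2}+O(\xi).
\end{gathered}
\end{equation}
The numbers $\gamma-\rho_-=\rho_+$, $\phi'(\rho_-)=\rho_-/\rho_+$ and $\rho_-/\rho_+^2$ are all less than one. Choose $\delta$ small, and then $\delta'$ small. Then \eqref{region} is preserved, and $B$ and $\xi$ decrease geometrically. The total time is $O(B\delta')$, so the speed stays below $3$. The jumps of the velocity sum to $O(B)$, and $f_1,f_2,\dot f_1,\dot f_2$ tend to zero.
\end{proof}

\subsection{The motion without a field}
In this subsection $g=0$ and the second obstacle is accepted. By \eqref{ddf} the functions $f_i$ are convex between collisions, so the collisions alternate between the obstacles.

\begin{lem}\label{generic}
For almost every $\omega$, all collisions are transversal, and the velocity converges to a vector $w(\omega)$ not parallel to $V$. If there are infinitely many collisions, then $\gamma$ is stable, $B\to0$, $A/B\to\rho_-$ and $\xi\to0$.
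\end{lem}
\begin{proof}
{\it 1. A monotone coordinate.} This argument adapts one from \cite{LT}. Let $\mathbf n$ be a unit vector orthogonal to $V$ and $q_2-q_1$, and put
$$y=(X-q_1,\mathbf n)=(X-q_2,\mathbf n).$$
For almost every $\omega$ the vectors $V,\nu,\nu'$ are linearly independent. Then $y(0)\ne0$, and we may assume $y(0)>0$. Let $u_k$ be the normal speed at the $k$th collision. Initially $\dot y=0$, and this collision adds $(1+\alpha)u_ky$ to $\dot y$. So after the $k$th collision
$$1\ge|\dot X|\ge\dot y\ge(1+\alpha)y(0)(u_1+\dots+u_k).$$
Thus the speed is bounded away from zero and $\sum u_k<\infty$. The velocity converges to some $w$ with $(w,\mathbf n)>0$. Since $y\le1$ at collisions, all of them occur in a bounded time. If there are infinitely many, the spheres have a common point, and after discarding a null set we have $\gamma<1+\alpha$.

{\it 2. The collision map.} Let $W_k$ be the squared speed and $T_k$ the time between collisions $k$ and $k+1$. Put $\beta=1-\alpha^2$. By \eqref{ddf} and \eqref{kick},
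\begin{gather*}
B_k=u_{k+1}+W_kT_k,\qquad 2W_kD_k=B_k^2-u_{k+1}^2,\\
D_{k+1}=A_kT_k+W_kT_k^2/2,\qquad W_{k+1}=W_k-\beta u_{k+1}^2,\\
B_{k+1}=(\gamma-(1+\alpha)D_{k+1})u_{k+1}-A_k-W_kT_k .
\end{gather*}
Introduce the positive variables
$$p_k=\frac{A_k}{u_{k+1}},\quad z_k=\frac{W_kT_k}{u_{k+1}},\quad \eps_k=\frac{u_{k+1}^2}{W_k}\le1,\quad d_k=D_{k+1}=\eps_kz_k\Bigl(p_k+\frac{z_k}2\Bigr).$$
Omitting the index $k$, put
$$M=\gamma-(1+\alpha)d-p-z,\qquad N=(1-\beta\eps)z(2p+z).$$
Then $B_{k+1}=Mu_{k+1}$ and $2W_{k+1}D_{k+1}=Nu_{k+1}^2$. So collision $k+2$ occurs if and only if $M>0$ and $M^2\ge N$. It is transversal if $M^2>N$. In this case $u_{k+2}/u_{k+1}=l:=\sqrt{M^2-N}$, and the next values of the variables are
\begin{equation}\label{map}
\begin{gathered}
p'=\frac\alpha l,\qquad z'=\frac Ml-1=\frac N{l(M+l)},\\
\eps'=\frac{\eps l^2}{1-\beta\eps},\qquad d'=d\,\frac{2p'+z'}{2+z'}.
\end{gathered}
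\end{equation}
The last formula holds because $d=\eps'z'(1+z'/2)$.

With $\hat v=v/|v|$, the initial values are
$$p_1=\frac{|(\nu,\hat v)|}{(\nu',\hat v)},\qquad z_1=\frac s{(\nu',\hat v)},\qquad \eps_1=(\nu',\hat v)^2.$$
Given these, $\gamma$ is a nonconstant affine function of the cosine of the azimuth of $\nu'$ around $\hat v$, measured from $\nu$. Hence the image of $\mu$ under $(\gamma,p_1,z_1,\eps_1)$ is absolutely continuous.

For fixed $\gamma$ the map $(p,z,\eps)\mapsto(p',z',\eps')$ has a smooth inverse: one recovers successively $l$, $M$, $N$, $\eps$, $z(2p+z)$, $d$, $p+z$ and $p$. So preimages of null sets are null. As $\{M^2=N\}$ is null, almost every orbit has no tangential collisions.

{\it 3. Bounds for infinite orbits.} On an infinite orbit, $p_k+z_k<\gamma<2$ and $p_{k+1}\ge\phi(p_k)$. If $\gamma<2\sqrt\alpha$, or if $p_k>\rho_+$ for some $k$, the sequence $p_k$ would increase beyond $\gamma$. Therefore $\gamma\ge2\sqrt\alpha$ and $p_k\le\rho_+<1$. By part 1, $\eps_k\to0$.

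{\it 4. Comparison of orbits.} Take two infinite orbits with the same $\gamma,p_1,\eps_1$ and with $z_1<\tilde z_1$. We claim that for all $k$
$$\tilde p_k\ge p_k,\qquad \tilde z_k>z_k,\qquad \tilde\eps_k\le\eps_k,\qquad \tilde d_k\ge d_k .$$
This holds for $k=1$. If it holds for some $k$, then $\tilde M\le M$, $\tilde N\ge N$ and $\tilde l\le l$. By \eqref{map} we get $\tilde p'\ge p'$, $\tilde\eps'\le\eps'$ and
\begin{equation}\label{expand}
\frac{\tilde z'}{z'}\ge\frac{\tilde N}N\ge\frac{\tilde z}z\cdot\frac{2p+\tilde z}{2p+z}>1.
\end{equation}
The fraction $(2p'+z')/(2+z')$ increases in $p'$, and it increases in $z'$ because $p'<1$. Hence $\tilde d'\ge d'$, and the claim follows.

By \eqref{expand}, the ratios $J_k=\tilde z_k/z_k$ satisfy $J_{k+1}\ge J_k(1+(J_1-1)z_k/4)$. If $\limsup z_k>0$, then $J_k\to\infty$ and $\tilde z_k=J_kz_k$ is unbounded, which contradicts part 3. So for each $(\gamma,p_1,\eps_1)$, at most one $z_1$ gives an infinite orbit with $\limsup z_k>0$. By Fubini's theorem, $z_k\to0$ on almost every infinite orbit.

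{\it 5. The limit.} Let $z_k\to0$, and discard the two values of $\gamma$ with $\rho_-=\rho_+$ or $\rho_-=\rho_+^2$. By \eqref{map},
$$p_{k+1}=\phi(p_k)+o(1),\qquad \frac{z_{k+1}}{z_k}=\frac{p_k}{(\gamma-p_k)^2}+o(1).$$
The fixed point $\rho_-$ attracts $[0,\rho_+)$, so $p_k$ tends to $\rho_-$ or to $\rho_+$. In the second case $z_{k+1}/z_k\to\rho_+/\rho_-^2>1$, which is impossible. Thus $p_k\to\rho_-$ and $\rho_-/\rho_+^2\le1$, so $\gamma$ is stable. Finally,
$$B_k=u_{k+1}(1+z_k)\to0,\quad \frac{A_k}{B_k}=\frac{p_k}{1+z_k}\to\rho_-,\quad \xi_k=\frac{z_k(2+z_k)}{2W_k(1+z_k)^2}\to0.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{two}}
For almost every $\omega$, the distance from $q_2$ to the incoming ray is not equal to one, so the result of the test is the same for all small $g$. If the proposal is rejected, then $w=v$ and both assertions are clear. If it is accepted, apply Lemma~\ref{generic}.

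A trajectory with finitely many transversal collisions depends continuously on $g$, so (ii) holds for it. Suppose that there are infinitely many collisions. For each large $k$, the state after the $k$th collision satisfies \eqref{region}, first for $g=0$ and then, by continuity, for all small $g$. By Lemma~\ref{stable} a collapse occurs, and its limiting velocity differs from $w$ by $O(B_k)+o(1)$ as $g\to0$. As $k$ is arbitrary, this velocity tends to $w\ne0$. At the collapse $f_i=\dot f_i=0$, and on the ensuing parabola $\ddot f_i>0$ inside $\B(0,R)$, by \eqref{ddf}. So the particle leaves the ball without further collisions. This proves (i) and (ii).

A collapse requires intersecting spheres, hence $s\le4$ and $\kappa\le4$. To see that $\kappa>0$, take two spheres with a stable $\gamma$. Consider a ray in their plane of symmetry, aimed from outside at $(q_1+q_2)/2$. It first meets the spheres at a common point, where $\dot f_1=\dot f_2<0$. Shift the ray slightly towards $q_1$. By \eqref{kick}, after the first collision $A/B$ is close to $\alpha/(1+\gamma)<\rho_-$, and $\xi$ is as small as we wish. By \eqref{lin}, the state enters the region \eqref{region} after finitely many collisions. The same is true for all nearby $\omega$, so $\kappa>0$. \qed

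\subsection{Application to double steps}
Let $I_n$ be the indicator of a collapse in step $n$, and put $\chi_n=\P\{I_n=1\,|\,\F_n\}$, so that $\chi_n\le Kr$. For $\epsilon>0$ let
$$\Omega_{n,\epsilon}=\{\epsilon\le|V_n^3|,\ |V_n|\le1/\epsilon\}.$$

\begin{lem}\label{double}
Let $r\to0$ and $\delta_r\to0$. Uniformly in $n\ge1$, on $\Omega_{n,\epsilon}$, and in horizontal unit vectors $\mathbf n$,
$$\P_n^d\{\text{step $n$ is defective}\}\to0,\qquad \chi_n/r\to\kappa,\qquad \P_n^d\{|(v_n,\mathbf n)|\le\delta_r\}\to0 .$$
\end{lem}
\begin{proof}
Measure lengths in units of $r$ and velocities in units of $|V_n|$, and rotate $V_n$ to a fixed direction. We get the problem above with $|g|=r/|V_n|^2\to0$. The law of $\omega$ on the event $\{\eta_n\le Kr\}$, divided by $r$, converges in total variation to the restriction of $\mu$ to $\{s\le K\}$. So the first two statements follow from Proposition~\ref{two} and dominated convergence.

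For the third, by compactness we may assume that $\mathbf n$ converges and that $V_n$ converges to a vector with nonzero vertical component. The limit law of $v_n$ is invariant under rotations around this vector, and by (i) it gives no mass to the axis. So it is a mixture of uniform laws on nondegenerate circles lying in nonvertical planes. Such a law gives no mass to a vertical plane.
\end{proof}

\section{Studying properties of the auxiliary model}\label{Props}
In this section $c$ and $C$ are positive constants independent of $n$, $K$ and small $r$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $K$, but they are uniform in $n$.

\subsection{Estimates for parabolas}
The part of a parabola inside a ball of radius $s$ has length at most $8s$, because each coordinate is piecewise monotone. The part where the speed is at most $s$ has length at most $2s^2$. Hence, given $\F_n$, the type of the step and $\Gamma_n$,
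\begin{equation}\label{end}
\P\{x_{n+1}\in\B(y,s)\}\le8s,\qquad \P\{|V_{n+1}|\le s\}\le2s^2 .
\end{equation}
The origin lies inside $\Sigma(V)$, at distance $\alpha|V|$ from it. So the vertical axis crosses this sphere at an angle bounded from below, and
\begin{equation}\label{hor}
\P_n^s\{|v_n^\perp|\le s\}\le Cs^2/|V_n|^2 .
\end{equation}

\begin{lem}\label{hit}
For any $y\in\R^3$ and $\delta>0$,
$$\P_n^s\{\Gamma_n\text{ meets }\B(y,\delta)\}\le C\Bigl(\frac\delta{|y-x_n|}\Bigr)^{5/4}+C\Bigl(\frac\delta{|V_n|^2}\Bigr)^{5/4}.$$
\end{lem}
\begin{proof}
By scaling, assume $x_n=0$ and $|V_n|=1$. Put $\ell=|y|$. We may assume $\delta\le\min(\ell,1)/4$. If the parabola $X(t)=v_nt+et^2/2$ is in $\B(y,\delta)$ at time $t_0$, it stays in $\B(y,2\delta)$ for a further time $\delta/(2+t_0)$. So the probability in question is at most
\begin{equation}\label{occ}
\delta^{-1}\int_0^\infty(2+t)\,\P_n^s\{|X(t)-y|\le2\delta\}\,dt .
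\end{equation}
The integrand vanishes for $t<t_*:=\min(\ell,1)/3$. The point $X(t)$ is uniform on a sphere of radius $\frac{1+\alpha}2t$. Hence the probability in \eqref{occ} is at most $C\delta^2/t^2$, and it vanishes unless $|\mathcal P(t)|\le C\delta t$, where
$$\mathcal P(t)=\Bigl|y-\frac{et^2}2-\frac{1-\alpha}2V_nt\Bigr|^2-\Bigl(\frac{1+\alpha}2\Bigr)^2t^2 .$$
This quartic has constant term $\ell^2$ and leading coefficient $1/4$. Since all norms on quartics are equivalent, $\sup_{[b,2b]}|\mathcal P|\ge c\max(\ell^2,b^4)$ for every $b>0$. The Remez inequality states that $|\mathcal P|\le\eta$ on a fraction at most $C(\eta/\sup|\mathcal P|)^{1/4}$ of an interval. So the interval $[b,2b]$ contributes to \eqref{occ} at most
$$C\delta^{5/4}(1+b)\,b^{-3/4}/\max(\ell^{1/2},b).$$
The sum over $b=2^kt_*$, $k\ge0$, is at most $C\delta^{5/4}(\ell^{-5/4}+1)$.
\end{proof}

Let $\mathcal A$ be an $\F_n$-measurable parabolic arc of length at most $m$, where $m\ge1$. Let $\mathcal A_\ell$ be its part at distance at least $\ell\ge0$ from $x_n$. For $0<s\le1$ we have
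\begin{equation}\label{arc}
\P_n^s\{\mathrm{dist}(x_{n+1},\mathcal A_\ell)\le2s\}\le Cs\Bigl(1\wedge\frac s\ell\Bigr)^{1/4}+Cm\Bigl(1\wedge\frac s{|V_n|^2}\Bigr)^{5/4}.
\end{equation}
Indeed, take a maximal $s$-separated subset of $\mathcal A_\ell$. It has at most $Cm/s$ points, and at most $Cb/s$ of them lie in $\B(x_n,b)$ for $b\ge s$. For each such point $y$, by \eqref{end}, the probability that $x_{n+1}\in\B(y,3s)$ is at most $24s$ times the probability that $\Gamma_n$ meets this ball. Apply Lemma~\ref{hit} and sum over dyadic values of $|y-x_n|$.

Finally, let $X(t)=x+vt+et^2/2$ and $(x-q,v)\ge0$. Then
\begin{equation}\label{escape}
\begin{aligned}
|X(t)-q|^2&\ge|x-q|^2+t^2\bigl(|v|^2/4-|x-q|\bigr),&&0\le t\le|v|,\\
|X(t)-x|&\ge|v|\,|v^\perp|,&&t\ge|v| .
\end{aligned}
\end{equation}
Call a flight {\it good} if its speed at both ends is at least $\alpha r^{0.4}$ and its horizontal speed is at least $r^{0.55}$. For such a flight, both $|v|^2$ and $|v||v^\perp|$ are much larger than $Rr$ near either end. Applying \eqref{escape} forwards and backwards in time, we see that a good $n$th flight has the following properties.
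\begin{itemize}
\item It does not return to its obstacle if the step is simple, or to $\B_n$ if the step is double and not defective.
\item Its earlier points are farther than $r$ from the center proposed at its end.
\item It meets $\B(x_{n+1},Rr)$ in a single arc.
\item If the step is simple, then $|x_{n+1}-x_n|\ge Kr/3$.
\end{itemize}
For small $r$ the second property also holds for flight $0$. This follows from \eqref{escape} if $v_0^\perp\ne0$, and it is clear if $v_0^\perp=0$.

\subsection{Bounds for the velocity and the memory}
Put $H_n=x_n^3-|V_n|^2/2$. The quantity $x^3-|v|^2/2$ is constant in free motion and increases at collisions. Hence step $n$ and the whole of $\Gamma_n$ lie in the half-space $\{x^3\ge H_n\}$. We say that step $j<n$ is {\it visible} from step $n$ if it has a point with $x^3\ge H_n-1$.

\begin{lem}\label{apriori}
{\rm(a)} For every $b>0$, $\E e^{b|V_n|}$ is bounded uniformly in $n$ and $r$. Also, $\P(\Omega_{n,\epsilon})\to1$ as $\epsilon\to0$, uniformly in $n\ge1$ and $r$.

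{\rm(b)} For $n\ge2$, $\ \P\{|V_n|\le s\}\le Cs^3+2Krs^2$.

{\rm(c)} Step $j$ is visible from step $n$ with probability at most $Ce^{-c\sqrt{n-j}}$.
\end{lem}
\begin{proof}
By \eqref{cos}, the first reflection of step $n$ multiplies the squared speed by a variable $U_n$ which is uniform on $[\alpha^2,1]$ and independent of $\F_n,\eta_n,\eta_n'$. Thus
$$|V_{n+1}|\le\sqrt{U_n}\,|V_n|+\sqrt{2(1+\eta_n+\eta_n')}.$$
Since $\E e^{b\sqrt{U_n}x}=o(e^{bx})$ as $x\to\infty$, we get $\E e^{b|V_{n+1}|}\le\frac12\E e^{b|V_n|}+C_b$. The part of a parabola where $|v^3|\le\epsilon$ and $|v|\le x$ has length at most $2\epsilon x$. These two facts prove (a).

By \eqref{end} and \eqref{hor},
$$\P_{n-1}^s\{|V_n|\le s\}\le2s^2\bigl(1\wedge Cs^2/|V_{n-1}|^2\bigr)\le Cs^3/|V_{n-1}|,$$
and $\E|V_{n-1}|^{-1}\le C$ by \eqref{end}. Double steps contribute at most $2Krs^2$. This proves (b).

We have $H_{k+1}-H_k\ge(1-U_k)|V_k|^2/2$. By \eqref{end}, given $\F_k$, the inequality $H_{k+2}-H_k\ge c$ holds with probability at least $1/4$. Hence $\P\{H_n-H_j\le c(n-j)\}\le Ce^{-c(n-j)}$ for a smaller $c$. Step $j$ lies in $\{x^3\le H_j+|V_j|^2/2+L_j\}$, so (c) follows from (a).
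\end{proof}

Put $m=\lceil|\log r|^3\rceil$. Let $E_n\in\F_n$ be the event that $|V_n|\ge r^{0.4}$, that only the last $m$ steps can be visible from step $n$, and that each of them has length at most $m$. By Lemma~\ref{apriori}, for $n\ge2$,
\begin{equation}\label{En}
\P(E_n^c)=O(r^{1.2}),\qquad \E\bigl[|V_n|^{-5/2};E_n\bigr]\le C .
\end{equation}

We also need to know that $x_n$ is rarely close to the older part of the trajectory. By \eqref{end},
\begin{equation}\label{d1}
\P\{|x_n-x_j|\le s\}\le8s,\qquad j<n .
\end{equation}
A variable $Z\ge0$ with $\P\{Z\le s\}\le Cs$ for all $s$ satisfies $\E(1\wedge s/Z)^{5/4}\le Cs$. This applies to $Z=|V_{n-1}|^2$ and to $Z=|x_{n-1}-x_j|$, where $j\le n-2$. Condition on $\F_{n-1}$ and on the type of step $n-1$. Using \eqref{end} with Lemma~\ref{hit}, and then using \eqref{arc} with $\ell=0$, we get for $j\le n-2$
\begin{gather}
\P\{|x_n-x_j|\le s\}\le Cs^2+8Krs,\label{d2}\\
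\P\{\mathrm{dist}(x_n,\text{flight }j)\le2\sqrt r\}=O(m\sqrt r).\label{d3}
\end{gather}

\subsection{Proof of Proposition \ref{couple}}
Put $\delta_j=2Rr$ if step $j$ is double and $\delta_j=2r$ otherwise, and let $O_j=\B(x_j,\delta_j)$. This ball contains the obstacles of step $j$ and the $2r$-neighborhood of its core, if there is one. We say that step $n\ge1$ {\it fails} if one of the following occurs.
\begin{itemize}
\item[(F1)] Its flight is not good.
\item[(F2)] $\Gamma_n$ meets $O_j$ for some $j<n$.
\item[(F3)] $x_{n+1}$ is within $2r$ of the flight of some step $j<n$.
\item[(F4)] The step is double, and either $n\le2$, or it is defective, or a proposal is ignored in its core, or $x_{n+1}\in O_n$.
\item[(F5)] The step is double, and $\B_n$ meets $O_j$ for some $j<n$ or the flight of some step $j<n-1$.
\end{itemize}
Until the first failure, $X_r=\widetilde X$. Indeed, the flights meet no known obstacles, and the proposals at their ends are accepted by the exploration. In a double step the ball $\B_n$ meets no old obstacles, and it meets the past trajectory only in the incoming arc, so the local test agrees with the true one.

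It is therefore enough to show that step $n$ fails with probability $o(1)$ for $n\le2$, and with probability at most $CK^{-1/4}r+o(r)$ for $n\ge3$. Invisible steps cannot cause a failure.

{\it Simple steps.} Let $n\ge3$. By \eqref{En} we may work on $E_n$. By \eqref{hor}, \eqref{En} and Lemma~\ref{apriori}(b), a simple step satisfies (F1) with probability $O(r^{1.1})$. The same bound holds for step $n-1$.

By Lemma~\ref{hit} and \eqref{En}, the probability of (F2) is at most
$$O(mr^{5/4})+C\sum_{j}\E\Bigl(1\wedge\frac{\delta_j}{|x_n-x_j|}\Bigr)^{5/4},$$
where the sum is over the last $m$ steps. By \eqref{d2}, each term with $j\le n-2$ is $O(r^{5/4})$. Let $j=n-1$. The event that this step is double contributes $O(r^2)$, by \eqref{end}. If it is simple and its flight is good, then $|x_n-x_{n-1}|\ge Kr/3$, and by \eqref{d1} the contribution is at most $CK^{-1/4}r$.

For (F3) we may assume that the $n$th flight is good. Then only the points of old flights at distance at least $Kr/4$ from $x_n$ matter. Apply \eqref{arc} with $s=r$ to each of the last $m$ flights. By \eqref{En}, the second terms add up to $O(m^2r^{5/4})$. For $j=n-1$ take $\ell=Kr/4$; the first term is at most $CK^{-1/4}r$. For $j\le n-2$ take $\ell=\mathrm{dist}(x_n,\text{flight }j)$. By \eqref{d3}, the first term has expectation $O(r^{9/8}+mr^{3/2})$. So the total is at most $CK^{-1/4}r+o(r)$.

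For $n\le2$, the step is double with probability $O(r)$. For a simple step, \eqref{end}, \eqref{hor}, \eqref{d1}, Lemma~\ref{hit} and \eqref{arc} with $\ell=0$ give the bound $o(1)$ directly.

{\it Double steps.} Since a step is double with probability at most $Kr$, it suffices to prove that its conditional probability of failure is $o(1)$ for $n\ge3$. The type is independent of $\F_n$, so (F5) has conditional probability $O(m^2\sqrt r)$ by \eqref{En}, \eqref{d1} and \eqref{d3}. A proposal falls in the core with probability at most $\sqrt r$, and $x_{n+1}\in O_n$ with probability $O(r)$.

Fix $\epsilon'>0$. By Lemma~\ref{apriori} and \eqref{d1}, we can choose $J$ and then $\epsilon<\epsilon'$, independently of $n$ and $r$, so that the following $\F_n$-measurable event has probability at least $1-\epsilon'$: only the last $J$ steps can be visible, each of them has $L_j\le J$ and $|x_n-x_j|\ge\epsilon$, and $\Omega_{n,\epsilon}$ occurs. We work on this event. By Lemma~\ref{double}, with probability $1-o(1)$ the step is not defective and $|v_n^\perp|\ge r^{0.4}$. This settles (F4) and (F1).

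Let $|y-x_n|\ge\epsilon$. The parabola $\Gamma_n$ starts in $\B_n$ with bounded speed, so it needs a time at least $c(\epsilon)>0$ to reach $\B(y,2Rr)$. If it does reach this ball, then $|(v_n,\mathbf n)|\le3Rr/c(\epsilon)$, where $\mathbf n$ is a horizontal unit vector orthogonal to $y-x_n$. By Lemma~\ref{double},
\begin{equation}\label{miss}
\sup_{|y-x_n|\ge\epsilon}\P_n^d\{\Gamma_n\text{ meets }\B(y,2Rr)\}=o(1).
\end{equation}
Hence (F2) has probability $J\cdot o(1)$. For (F3), cover the parts of the last $J$ flights outside $\B(x_n,\epsilon)$ by $CJ^2/r$ balls of radius $r$ centered on these parts. By \eqref{end} and \eqref{miss}, they contribute $J^2\cdot o(1)$. The parts inside $\B(x_n,\epsilon)$ contribute at most $16\epsilon$, by \eqref{end}. As $\epsilon'$ is arbitrary, the proof is complete. \qed

\section{Finishing the proof of Theorem \ref{Main}}\label{Finish}
Here $K$ is fixed and constants may depend on it.

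\subsection{Sums over steps}
Fix $x\ge0$ and put $n_0=[x/r]$. Define a probability measure $\Q$ by
$$\frac{d\Q}{d\P}=\prod_{n=1}^{n_0}\frac{1-I_n}{1-\chi_n}.$$
Under $\Q$, each of the steps $1,\dots,n_0$ is conditioned, given the past, to have no collapse. For $x=0$ we have $\Q=\P$. The density is bounded uniformly in $r$, since $\chi_n\le Kr$.

Put $\Delta_n=x_{n+1}-x_n$. Call a function $F_n=F(V_n,V_{n+1},\Delta_n,\tau_n)$ {\it moderate} if $|F_n|\le C\exp(C|V_n|+C\sqrt{L_n})$. Products of moderate functions are moderate, and by Lemma~\ref{apriori}(a) all their moments under $\Q$ are bounded uniformly in $n$ and $r$. Let $\bar F(v)$ be the mean of $F_n$ in the Markov model given $V_n=v$, and put $\langle F\rangle=\int\bar F\,d\pi_V$.

A step of the auxiliary model coincides with a step of the Markov model unless $\eta_n\le Kr$. On this event $L_n\le1+\eta'_n$, and the conditioning that defines $\Q$ removes only a part of this event. Therefore
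\begin{equation}\label{pert}
\bigl|\E_\Q[F_n\,|\,\F_n]-\bar F(V_n)\bigr|\le Cre^{C|V_n|}.
\end{equation}
As in \cite{V}, we use the Poisson equation. By \eqref{erg}, the function $\psi=\sum_{k\ge0}(P^k\bar F-\langle F\rangle)$ satisfies $|\psi(v)|\le Ce^{C|v|}$. Thus
\begin{equation}\label{G}
G_n:=F_n-\langle F\rangle+\psi(V_{n+1})-\psi(V_n)
\end{equation}
is moderate and $\bar G=0$. By \eqref{pert}, under $\Q$ and uniformly in $k\le N$,
\begin{equation}\label{mart}
\sum_{n=1}^k(F_n-\langle F\rangle)=\sum_{n=1}^k\bigl(G_n-\E_\Q[G_n\,|\,\F_n]\bigr)+O_\Q(rN+N^{1/4}).
\end{equation}
Here the term $N^{1/4}$ bounds the maximum of $|\psi(V_k)|$. The first sum on the right is a martingale. So Doob's inequality gives the law of large numbers
\begin{equation}\label{lln}
\max_{k\le N}\Bigl|\sum_{n=1}^k(F_n-\langle F\rangle)\Bigr|=o_\Q(N),\qquad N\to\infty,\ r\to0 .
\end{equation}
All of this also applies to the Markov model itself, with $r=0$. In particular $\langle\tau\rangle=c_4$, and $rt_{[\theta/r]}\to c_4\theta$ in probability.

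\subsection{Proof of Proposition \ref{auxlim}}
Take $F_n=\Delta_n-\mathbf c\tau_n$ with $\mathbf c=\langle\Delta\rangle/c_4$, so that $\langle F\rangle=0$. Put $\Xi=\langle GG^\top\rangle$. By \eqref{pert}, and by \eqref{lln} applied to $\overline{GG^\top}(V_n)$, the conditional covariances of the first $sT$ martingale increments in \eqref{mart} sum to $sT\,\Xi+o_\Q(T)$. The increments have bounded fourth moments. By the martingale FCLT \cite[Theorem 7.1.4]{EK}, the martingale, rescaled by $T$ in time and $\sqrt T$ in space, converges to a Wiener process with covariance $\Xi$. For $N=O(T)$ the error in \eqref{mart} is $o_\Q(\sqrt T)$, because $rT$ is bounded.

By \eqref{lln}, the number of steps made by time $sT$ is $sT/c_4+o_\Q(T)$, uniformly in $s\le1$. The largest length and duration of these steps are $O_\Q(\log T)$. Therefore, under $\Q$, the process
$$\widetilde Y(s)=T^{-1/2}\bigl(\widetilde X(sT)-\mathbf c\,sT\bigr)$$
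converges to a Wiener process with covariance $\Xi/c_4$. The same argument works for the Markov model. Comparing with Theorem A, we find
\begin{equation}\label{ident}
\mathbf c=c_1e,\qquad \Xi=c_4\,\mathrm{diag}(c_2^2,c_2^2,c_3^2).
\end{equation}
Thus $\widetilde Y$ converges to $Y$ under $\Q$.

By Lemmas \ref{double} and \ref{apriori}(a) and the bound $\chi_n\le Kr$, we have $\sum_{n\le n_0}\chi_n\to\kappa x$ in probability under $\P$, and hence under $\Q$. Let $n_*$ be the first step with a collapse. For any bounded continuous functional $\Phi$,
$$\E\bigl[\Phi(\widetilde Y)\I_{\{n_*>n_0\}}\bigr]=\E_\Q\Bigl[\Phi(\widetilde Y)\prod_{n=1}^{n_0}(1-\chi_n)\Bigr]\longrightarrow e^{-\kappa x}\,\E\Phi(Y).$$
As $x\ge0$ is arbitrary, $(\widetilde Y,\kappa rn_*)$ converges in law to $(Y,\mathcal E)$. Finally, $t_{n_*}\le\widetilde\zeta\le t_{n_*+1}$, so $r\widetilde\zeta-c_4rn_*\to0$ in probability by \eqref{lln}. \qed

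\subsection{Positivity of $c_2$ and $c_3$}
By \eqref{ident}, we must show that $(\Xi u,u)=0$ implies $u=0$. Suppose that $(\Xi u,u)=0$, and consider the stationary Markov model. Then $(G_n,u)=0$ a.s., so by \eqref{G} the variable $(F_n,u)$ is a.s. a function of $(V_n,V_{n+1})$.

Write the reflected velocity as $(h,z)$ with $h\in\R^2$. Then $V_{n+1}=(h,z')$ with $z'=z+\tau_n$, and
$$(F_n,u)=(h,u^\perp)(z'-z)+u^3\Bigl(\frac{z'^2-z^2}2-c_1(z'-z)\Bigr).$$
Given $V_n$, the vector $h$ has a positive density on a disc. Given also $h$, the variable $z$ takes two values $z_-<z_+$ with equal probabilities, and $z_-+z_+=(1-\alpha)V_n^3$. Given $z$ as well, $z'$ has an almost everywhere positive density on $(z,\infty)$. So for almost every $z'>z_+$ both values of $z$ are possible, and they must give the same value of $(F_n,u)$. Subtracting and dividing by $z_+-z_-$, we get
$$(h,u^\perp)+u^3\Bigl(\frac{1-\alpha}2V_n^3-c_1\Bigr)=0\qquad\text{a.s.}$$
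Since $h$ has a conditional density, $u^\perp=0$. Since $\pi_V$ has a density, $u^3=0$. This completes the proof of Theorem~\ref{Main}. \qed

\begin{thebibliography}{99}

\bibitem{BBS} C. Boldrighini, L.A. Bunimovich, Ya.G. Sinai, {\it On the Boltzmann equation for the Lorentz gas}, J. Stat. Phys. {\bf 32} (1983), 477--501.

\bibitem{CGM} P. Constantin, E. Grossman, M. Mungan, {\it Inelastic collisions of three particles on a line as a two-dimensional billiard}, Physica D {\bf 83} (1995), 409--420.

\bibitem{DN} T. Dolmaire, A. Nota, {\it Boltzmann--Grad limit for the inelastic Lorentz gas: Part I. Existence, uniqueness, and rigorous derivation via weak convergence}, arXiv:2511.02934.

\bibitem{DV1} T. Dolmaire, J.J.L. Vel\'azquez, {\it Collapse of inelastic hard spheres in dimension $d\ge2$}, arXiv:2402.13803.

\bibitem{DV2} T. Dolmaire, J.J.L. Vel\'azquez, {\it Properties of some dynamical systems for three collapsing inelastic particles}, arXiv:2403.16905.

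\bibitem{EK} S.N. Ethier, T.G. Kurtz, {\it Markov Processes: Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{G} G. Gallavotti, {\it Divergences and the approach to equilibrium in the Lorentz and the wind-tree models}, Phys. Rev. {\bf 185} (1969), 308--322.

\bibitem{LT} C. Lutsko, B. T\'oth, {\it Invariance principle for the random Lorentz gas --- beyond the Boltzmann--Grad limit}, Comm. Math. Phys. {\bf 379} (2020), 589--632.

\bibitem{MP} Ph.A. Martin, J. Piasecki, {\it Lorentz's model with dissipative collisions}, Physica A {\bf 265} (1999), 19--27.

\bibitem{MW} K. Matthies, R. Winter, {\it Improved geometric and recollision estimates for the invariance principle of the random Lorentz gas}, arXiv:2506.18539.

\bibitem{MT} S.P. Meyn, R.L. Tweedie, {\it Markov Chains and Stochastic Stability}, Springer, London, 1993.

\bibitem{RT} K. Ravishankar, L. Triolo, {\it Diffusive limit of the Lorentz model with a uniform field starting from the Markov approximation}, Markov Process. Related Fields {\bf 5} (1999), 385--421.

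\bibitem{S} H. Spohn, {\it The Lorentz process converges to a random flight process}, Comm. Math. Phys. {\bf 60} (1978), 277--290.

\bibitem{V0} V.V. Vysotsky, {\it A limit theorem for the position of a particle in the Lorentz model}, J. Math. Sci. (N.Y.) {\bf 139} (2006), 6520--6534.

\bibitem{V} V.V. Vysotsky, {\it A functional limit theorem for the position of a particle in a Lorentz type model}, arXiv:math/0612253.

\bibitem{WE} D.R. Wilkinson, S.F. Edwards, {\it Spontaneous interparticle percolation}, Proc. Roy. Soc. London A {\bf 381} (1982), 33--51.

\bibitem{ZK} T. Zhou, L.P. Kadanoff, {\it Inelastic collapse of three particles}, Phys. Rev. E {\bf 54} (1996), 623--628.

\end{thebibliography}

\end{document}
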